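# The non-elliptic Dirac Hamiltonian is essentially self-adjoint: a proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Röken proved that the Dirac Hamiltonian with a reflecting boundary condition is essentially self-adjoint on a class of spacetimes in which it may fail to be elliptic. We give a short, self-contained proof. An element of the domain of the adjoint is cut off, reflected across the boundary and convolved with a radial mollifier. The result is smooth and satisfies the boundary condition by symmetry. The proof needs no elliptic theory, Sobolev spaces, trace theorems or solutions of the Cauchy problem. It also does not need the Killing field to be timelike on the boundary.

## 1. The theorem

Let $(M,g)$ be a smooth, oriented and time-oriented Lorentzian spin manifold with boundary, of dimension $d\ge3$ and signature $(+,-,\dots,-)$. The hypotheses of Finster and Röken [FR] are:

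1. $(M,g)$ is asymptotically flat with one end.
2. There is a Killing field $K$ that is tangent to $\partial M$ and timelike there.
3. The flow of $K$ is complete.
4. There is a spacelike hypersurface $N$ with compact boundary that meets each integral curve of $K$ exactly once.

As in [FR], we use the flow to write $M=\mathbb R\times N$, $\partial M=\mathbb R\times\partial N$ and $K=\partial_t$, with $t$ increasing to the future. Let $\nu$ be the future unit normal of $N$ and $n$ the inner unit normal of $\partial M$. Write $K=\ell\nu+\beta$, with $\ell>0$ and $\beta$ tangent to $N$.

Hypothesis 1 is not spelled out in [FR]. We give it its usual meaning (compare [BeC, §2]). In some spacetime chart $(X^0,\vec X)$, with $s=|\vec X|$, the set $\{X^0=0,\ s\ge s_*\}$ is the complement in $N$ of a relatively compact open set. Along this set, for some $\delta>0$,

$$
\partial^p(g_{ij}-\eta_{ij})=O(s^{-p-\delta}),\qquad p=0,1,2, \tag{1}
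$$

where $\eta$ is the Minkowski metric. The chart need not be adapted to $K$, which may be spacelike and unbounded at infinity. The appendix shows that no generality is lost by this reading: the one consequence of hypothesis 1 used in [FR] also suffices.

The spinor bundle carries a nondegenerate indefinite Hermitian form $\langle\cdot,\cdot\rangle$, antilinear in the first slot. Clifford multiplication $\gamma(v)$ is symmetric for this form, and $\gamma(v)^2=g(v,v)$. We write $\gamma^j=\gamma(dx^j)$. Greek indices refer to coordinates on $N$. Functions, coordinates and spinors on $N$ are extended to $M$ independently of $t$.

Let $D=i\gamma^j\nabla_j+\mathcal B$, where $\mathcal B$ is a smooth, symmetric, $t$-independent potential, and let $m\in\mathbb R$. The Hamiltonian $H$ is defined by writing $(D-m)\psi=0$ as $i\partial_t\psi=H\psi$. Thus

$$
D-m=\gamma^t(i\partial_t-H),\qquad H=-i(\gamma^t)^{-1}\gamma^\alpha\partial_\alpha+\text{(smooth terms of order zero)}. \tag{2}
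$$

Put $w=\sqrt{|\det g|}$ in the coordinates $(t,x)$. Since $\gamma(\nu)=\ell\gamma^t$ and $w\,dx=\ell\,d\mu_N$, the positive definite scalar product of the Hilbert space $L^2(N)$ is

$$
(\psi|\phi)=\int_N\langle\psi,\gamma(\nu)\phi\rangle\,d\mu_N=\int_N\langle\psi,\gamma^t\phi\rangle\,w\,dx. \tag{3}
$$

Let $C_c^\infty(N)$ denote the compactly supported spinors that are smooth up to the boundary. Set

$$
\mathcal D_0=\{\psi\in C_c^\infty(N):\ \gamma(n)\psi=i\psi\text{ on }\partial N\},
$$

$$
\mathcal D_\infty=\{\psi\in C_c^\infty(N):\ H^p\psi\in\mathcal D_0\text{ for all }p\ge0\}.
$$

**Theorem.** *Under hypotheses 1–4, $H$ is essentially self-adjoint on $\mathcal D_\infty$. This remains true if hypothesis 2 is weakened to: the Killing field $K$ is tangent to $\partial M$, and $\partial M$ is a timelike hypersurface.*

The first sentence is [FR, Theorem 1.2].

## 2. Earlier proofs and what is new

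I know of two routes to the theorem in the literature. Both first construct smooth solutions of the mixed initial-boundary value problem.

* **Finster and Röken** introduce a second, artificial boundary. They diagonalize $H$ between the two boundaries using the elliptic boundary theory of Bartnik and Chruściel [BaC]. They glue the resulting evolution to an interior hyperbolic evolution, iterate in time, and apply Chernoff's invariant-domain lemma [Ch].
* **Große and Murro** [GrM], and more generally **Ginoux and Murro** [GiM], prove smooth well-posedness on globally hyperbolic manifolds with timelike boundary. They pass through energy estimates, weak solutions, the identity of weak and strong solutions, and higher regularity, building on work such as [LP, RM]. When the slices are Cauchy hypersurfaces, Chernoff's lemma can then be applied as before.

The proof below replaces this existence and regularity theory by three direct approximations.

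1. The boundary conditions with $p\ge1$ do not affect the closure of $H$.
2. Reflection and convolution approximate every compactly supported element of the domain of the adjoint.
3. A cutoff removes the restriction to compact support.

All three are proved in full. The analytic background is the divergence theorem, Young's inequality, the Riesz representation theorem and $T^{**}=\overline T$.

The individual devices have a history. The mollifier estimate is due to Friedrichs [F]. Nenciu and Nenciu [NN], who also credit Fattorini, combine it with cutoffs for non-elliptic operators without boundary conditions. Approximation by data satisfying higher compatibility conditions appears in Rauch and Massey [RM]. Linear growth of Killing fields is contained in Beig and Chruściel [BeC]. Arrizabalaga, Le Treust and Raymond [ALR, §2] use reflection, with a Lipschitz extension of the coefficients, for the Euclidean MIT bag operator. They then use ellipticity to obtain $H^1$ regularity.

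The new point is that reflection works in the Lorentzian problem with no ellipticity, even at the boundary. Here $n$ need not be tangent to $N$, and the reflection need not respect $H$ or the scalar product (3). We therefore reflect $\gamma^tH$ and use the indefinite form, in coordinates adapted to $n$. No regularity of the reflected spinor is needed.

Step 2 is a special case of the "weak equals strong" theorem of Lax and Phillips [LP], which we do not use. Reflection is also simpler than that route, in which one mollifies tangentially, recovers the normal derivative from the equation, takes boundary values and identifies the adjoint boundary condition. The single identity (9) below does this work.

We do not reprove the smooth solvability of the Cauchy problem [FR, Corollary 3.2], which is not part of the theorem.

## 3. Proof of the theorem

We assume only the weakened form of hypothesis 2, so $g(n,n)=-1$. Let $H_0$ be $H$ with domain $\mathcal D_0$. Fix $\theta\in C_c^\infty((-1,1))$ with $0\le\theta\le1$ and $\theta=1$ on $[-\frac12,\frac12]$.

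### Preliminaries

A boundary defining function $r$ of $N$ is also one of $M$. Hence

$$
\gamma^r\text{ is a nonzero multiple of }\gamma(n)\text{ on }\partial N. \tag{4}
$$

**Symmetry.** For $\psi,\phi\in\mathcal D_0$, equations (2) and (3) give

$$
(\psi|H\phi)-(H\psi|\phi)=\int_N\big(\langle D\psi,\phi\rangle-\langle\psi,D\phi\rangle\big)\,w\,dx
=-i\int_N\partial_\alpha\big(w\langle\psi,\gamma^\alpha\phi\rangle\big)\,dx .
$$

By (4), this is the boundary integral of a multiple of $\langle\psi,\gamma(n)\phi\rangle$. That quantity vanishes, because on $\partial N$

$$
i\langle\psi,\phi\rangle=\langle\psi,\gamma(n)\phi\rangle=\langle\gamma(n)\psi,\phi\rangle=-i\langle\psi,\phi\rangle .
$$

So $H_0$ is symmetric. We shall use two further elementary facts.

**(A) Bounded approximations suffice.** *If $u_k\in\operatorname{dom}\overline{H_0}$, $u_k\to u$ in $L^2$ and $\|\overline{H_0}u_k\|\le C$, then $u\in\operatorname{dom}\overline{H_0}$.*

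Indeed, for $v\in\operatorname{dom}H_0^*$ we have $|(u|H_0^*v)|=\lim|(\overline{H_0}u_k|v)|\le C\|v\|$. Thus $u\in\operatorname{dom}H_0^{**}$.

**(B) Localization.** *If $u\in\operatorname{dom}H_0^*$ and $\chi:N\to[0,1]$ is smooth with compact support, then $\chi u\in\operatorname{dom}H_0^*$ and*

$$
\|H_0^*(\chi u)\|\le\|H_0^*u\|+\|[H,\chi]\|\,\|u\|.
$$

Indeed, $\chi\mathcal D_0\subset\mathcal D_0$, the commutator $[H,\chi]$ is a bounded multiplication operator, and $(\chi u|H\phi)=(H_0^*u|\chi\phi)-(u|[H,\chi]\phi)$ for $\phi\in\mathcal D_0$.

### Step 1. The higher boundary conditions

**Lemma 1.** *$\mathcal D_\infty$ is dense in $\mathcal D_0$ for the graph norm of $H$.*

*Proof.* Let $\psi\in\mathcal D_0$. Choose a collar $[0,1]\times\partial N$ with first coordinate $r$, and identify the spinor fibres along the $r$-lines. By (4), the matrix $A=-i(\gamma^t)^{-1}\gamma^r|_{r=0}$ is invertible. For a smooth spinor $c$ on $\partial N$,

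$$
H(r^{k+1}c)=(k+1)\,r^kAc+O(r^{k+1}).
$$

Starting from $c_0=\psi|_{\partial N}$, we can therefore choose smooth $c_1,c_2,\dots$ successively so that $H\big(\sum_{j\le k}r^jc_j\big)=O(r^k)$ for every $k$.

Sum this series in Borel's way:

$$
\phi=\sum_{j\ge0}\theta(\lambda_jr)\,r^jc_j,\qquad\lambda_j\ge1.
$$

For $j\ge1$, the $C^{j-1}$ norm of the $j$-th term is $O(1/\lambda_j)$, and we choose $\lambda_j$ to make it at most $2^{-j}$. Then $\phi$ is smooth, $\phi=\psi$ on $\partial N$, and $H\phi$ vanishes to infinite order there. In particular, $H^p\phi=0$ on $\partial N$ for all $p\ge1$.

The spinor $\psi_k=\psi+\theta(kr)(\phi-\psi)$ equals $\phi$ near $\partial N$, so it lies in $\mathcal D_\infty$. Since $\phi-\psi=O(r)$, the differences $\psi_k-\psi$ are bounded in $C^1$. They are supported in $\{r\le1/k\}$, whose volume tends to zero. Hence $\psi_k\to\psi$ and $H\psi_k\to H\psi$ in $L^2$. ∎

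### Step 2. Reflect and mollify

**Lemma 2.** *Every compactly supported $u\in\operatorname{dom}H_0^*$ lies in $\operatorname{dom}\overline{H_0}$.*

*Proof.* By (B) and a partition of unity, we may assume that $u$ has compact support in a small coordinate ball $\Omega$, or in a small coordinate half-ball $\Omega_+=\Omega\cap\{r\ge0\}$ centred on the boundary. All coefficients are smooth on its closure, and the norm (3) is equivalent there to the Euclidean $L^2$ norm.

Use the spinor frame associated with an orthonormal frame $(e_j)$. In it, the form $\langle\cdot,\cdot\rangle$ and the matrices $\gamma(e_j)$ are constant. Put

$$
a^\alpha=w\gamma^\alpha,\qquad L=a^\alpha\partial_\alpha,\qquad [f,h]_\Omega=\int_\Omega\langle f,h\rangle\,dx,
$$

and extend $u$ by zero. By (2), the operator $w\gamma^tH$ equals $-iL$ up to terms of order zero. So $u\in\operatorname{dom}H_0^*$ and (3) imply

$$
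|[u,L\phi]_\Omega|\le C\|\phi\|\qquad\text{for all }\phi\in\mathcal D_0\text{ supported in the chart.} \tag{5}
$$

*The mollifier estimate.* Let $\rho_\varepsilon$ be a standard compactly supported radial mollifier. Suppose that the $a^\alpha$ are Lipschitz on $\Omega$ and symmetric for $\langle\cdot,\cdot\rangle$. Suppose also that $U\in L^2$ has compact support in $\Omega$ and satisfies

$$
|[U,L\phi]_\Omega|\le C\|\phi\|\qquad\text{for all }\phi\in C_c^\infty(\Omega). \tag{6}
$$

The form is constant and nondegenerate, so (6) says that the distribution $f=\partial_\alpha(a^\alpha U)$ lies in $L^2$. For small $\varepsilon$, the spinor $U_\varepsilon=\rho_\varepsilon*U$ belongs to $C_c^\infty(\Omega)$, and

$$
LU_\varepsilon(x)=(\rho_\varepsilon*f)(x)+\int(\partial_\alpha\rho_\varepsilon)(x-x')\,\big(a^\alpha(x)-a^\alpha(x')\big)\,U(x')\,dx' .
$$

The last kernel is bounded by $C|x-x'|\,|\nabla\rho_\varepsilon(x-x')|$, and $\int|x|\,|\nabla\rho_\varepsilon(x)|\,dx$ does not depend on $\varepsilon$. By Young's inequality,

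$$
\|LU_\varepsilon\|\le\|f\|+C\|U\|. \tag{7}
$$

*Interior charts.* Here (5) is (6) with $U=u$. The spinors $U_\varepsilon\in\mathcal D_0$ converge to $u$, and $\|HU_\varepsilon\|$ is bounded by (7). Now apply (A).

*Boundary charts.* Choose the frame with $e_1=n$ on the boundary, and put $R=-i\gamma(e_1)$. This constant matrix satisfies

$$
R^2=1,\qquad\langle R\psi,\phi\rangle=-\langle\psi,R\phi\rangle,
$$

and the boundary condition reads $R\psi=\psi$.

Choose the coordinates $(r,y)$ so that $dy^b(n)=0$ on the boundary. To obtain them from any boundary chart $(r,z)$, put $y^b=z^b-r\,\kappa^b(z)$, where $\kappa^b=dz^b(n)/dr(n)$ at $r=0$. On the boundary, $a^r$ then commutes with $R$ by (4), and each tangential coefficient $a^b$ anticommutes with $R$. Consequently the formulas

$$
a^r(-r,y)=R\,a^r(r,y)\,R,\qquad a^b(-r,y)=-R\,a^b(r,y)\,R \tag{8}
$$

hold at $r=0$. We use them to extend the coefficients from $\Omega_+$ to $\Omega$. The extensions are continuous and smooth on each closed half-ball, hence Lipschitz. They are still symmetric for $\langle\cdot,\cdot\rangle$.

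Define the reflection $(S\phi)(r,y)=R\,\phi(-r,y)$. By (8) and the properties of $R$,

$$
S^2=1,\qquad LS=-SL,\qquad[Sf,h]_\Omega=-[f,Sh]_\Omega .
$$

Put $U=u+Su$. For every $\phi\in C_c^\infty(\Omega)$,

$$
[U,L\phi]_\Omega=[u,L\phi]_\Omega-[u,SL\phi]_\Omega=[u,L(\phi+S\phi)]_\Omega. \tag{9}
$$

At $r=0$, the spinor $\phi+S\phi$ equals $(1+R)\phi$, which is fixed by $R$. Its restriction to $\Omega_+$ therefore lies in $\mathcal D_0$. So (5) and (9) give (6), and hence (7).

Since $SU=U$ and $\rho_\varepsilon$ is radial, $SU_\varepsilon=U_\varepsilon$. At $r=0$ this is exactly the boundary condition. Thus the restrictions $u_\varepsilon=U_\varepsilon|_{\Omega_+}$ lie in $\mathcal D_0$. They converge to $u$, and $\|Hu_\varepsilon\|$ is bounded by (7). Apply (A) again. ∎

### Step 3. The asymptotic end

For large $k$, let $\chi_k=\theta(s/k)$ on the end and $\chi_k=1$ on the rest of $N$. These functions have compact support and tend to $1$ pointwise.

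**Lemma 3.** $\sup_k\|[H,\chi_k]\|<\infty$.

*Proof.* The spacetime gradient of a real $t$-independent function $\chi$ is $d\chi(\nu)\,\nu+v$, where $v$ is tangent to $N$ and has length $|d\chi|_N$. From $d\chi(K)=0$ we get $\ell\,d\chi(\nu)=-d\chi(\beta)$. Therefore

$$
[H,\chi]=-i\ell\,\gamma(\nu)\gamma(d\chi)=i\,d\chi(\beta)-i\ell\,\gamma(\nu)\gamma(v).
$$

The matrix $\gamma(\nu)\gamma(v)$ is Hermitian for the positive form $\langle\cdot,\gamma(\nu)\cdot\rangle$, and its square is $|d\chi|_N^2$. So, pointwise,

$$
|[H,\chi]|\le(\ell+|\beta|_N)\,|d\chi|_N .
$$

Now $d\chi_k$ is $O(1/k)$ and is supported in $\{k/2\le s\le k\}$. It thus suffices to show that $K=O(s)$ in the chart of (1).

Put $F=\nabla K$ and $q=|K|/s+|F|$, using Euclidean norms of components. A Killing field satisfies the standard identity $\nabla_i\nabla_jK_k=\mathrm{Riem}^l{}_{ijk}K_l$. By (1), the Christoffel symbols are $O(s^{-1-\delta})$ and the curvature is $O(s^{-2-\delta})$. Along radial rays in $N$ we therefore have

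$$
|\partial_sF|\le Cs^{-1-\delta}q,\qquad|\partial_sK|\le|F|+Cs^{-\delta}q .
$$

Let $Q$ be the maximum of $q$ on $\{s_0\le s\le s_1\}$. Integrating the first inequality from $s_0$, and then the second, gives

$$
Q\le C_0(s_0)+C_1s_0^{-\delta}Q,
$$

where $C_0(s_0)$ is independent of $s_1$, and $C_1$ is independent of both $s_0$ and $s_1$. Fix $s_0$ with $C_1s_0^{-\delta}\le\frac12$. Then $Q\le2C_0(s_0)$ for all $s_1$, so $K=O(s)$. ∎

### Conclusion

Let $u\in\operatorname{dom}H_0^*$. By (B) and Lemma 2, $\chi_ku\in\operatorname{dom}\overline{H_0}$. By (B) and Lemma 3, the norms $\|\overline{H_0}(\chi_ku)\|=\|H_0^*(\chi_ku)\|$ are bounded. Since $\chi_ku\to u$, fact (A) gives $u\in\operatorname{dom}\overline{H_0}$.

Hence $\overline{H_0}=H_0^*$ is self-adjoint. By Lemma 1, it is also the closure of $H$ on $\mathcal D_\infty$. This proves the theorem. ∎

**Example.** Consider the Kerr geometry in horizon-penetrating coordinates, cut off at a radius $0<r_0<r_-$ inside the Cauchy horizon [FR, Example 1.1]. The boundary is timelike, but $\partial_\tau$ is not timelike everywhere on it. For this reason [FR] uses $K=\partial_\tau+b\,\partial_\phi$ with a suitable $b\ne0$. The proof above applies to every real $b$, including $b=0$.

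## Appendix. Other readings of hypothesis 1

This appendix is not needed for the proof above. Asymptotic flatness enters [FR] only through the following property of the Dirac equation without boundary conditions, which is used in the proofs of their Lemma 3.1 and Corollary 3.2.

**(P)** *There are a compact set $Z$ with $\partial N\subset Z\subset N$ and an $\varepsilon>0$ such that each $\phi\in C_c^\infty(N\setminus Z)$ is the initial value of a smooth solution of $i\partial_t\phi_t=H\phi_t$ with compact support in $[-\varepsilon,\varepsilon]\times(N\setminus\partial N)$.*

**Proposition.** *The theorem also holds with (P) in place of hypothesis 1.*

*Proof.* Lemmas 1 and 2 do not use hypothesis 1. Since $H_0$ is symmetric, the scalar product of two solutions as in (P) is constant in time. The same holds after translating one of them in time. So $\phi\mapsto\phi_t$ extends to a strongly continuous family of isometries $E_t$ from $Y=L^2(N\setminus Z)$ into $L^2(N)$, and

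$$
(u|E_tv)=(E_{-t}u|v)\qquad(u,v\in Y,\ |t|\le\varepsilon). \tag{10}
$$

For $u\in\operatorname{dom}H_0^*$ we have

$$
(u|E_tv)=(u|v)-i\int_0^t(H_0^*u|E_\tau v)\,d\tau,
$$

first for $v\in C_c^\infty(N\setminus Z)$ and then, by density, for all $v\in Y$. If $u,v\in Y\cap\operatorname{dom}H_0^*$, we can therefore differentiate (10) at $t=0$ and obtain

$$
(H_0^*u|v)=(u|H_0^*v). \tag{11}
$$

For $u,v\in\operatorname{dom}H_0^*$, identity (11) also holds whenever one of them lies in $\operatorname{dom}\overline{H_0}$.

Take a compactly supported cutoff $\chi$ equal to $1$ on $Z$. By (B) and Lemma 2, every $u\in\operatorname{dom}H_0^*$ is the sum of $\chi u\in\operatorname{dom}\overline{H_0}$ and $(1-\chi)u\in Y\cap\operatorname{dom}H_0^*$. So (11) holds on all of $\operatorname{dom}H_0^*$, and $H_0$ is essentially self-adjoint. Lemma 1 completes the proof. ∎
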